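\documentclass[pra,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}

\def\d{\dagger}
\def\>{\rangle}
\def\<{\langle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\e{\epsilon}
\def\vt{\vartheta}
\def\ta{\tilde a}
\def\E{\mathbb{E}}
\def\vac{|{\rm vac}\rangle}

\begin{document}

\title{Optimal interference of light of different color}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how well two independent light pulses of different color can interfere at a given active (frequency-converting) beam splitter. For single photons we find the smallest coincidence probability in closed form. It can be half of the value given by the best Schmidt mode, which has been regarded as the optimum. For arbitrary light, the Hong-Ou-Mandel effect becomes the absence of odd photon counts, and we find all independent inputs, pure or mixed, for which it is exact. We also prove a lower bound on the probability of an odd count that is uniform in the numbers of photons and modes. For $n\ge2$ photons of each color and a small splitting imbalance $\e$, the least possible probability is asymptotic to $n\e^2/2$ when $n\e^2$ is small, and is bounded away from zero otherwise. Suitable multimode pulses therefore tolerate an imbalance of order $n^{-1/2}$, compared to $n^{-1}$ for single-mode number states, and no independent $n$-photon pulses tolerate more.
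\end{abstract}
\maketitle

\section{Introduction}

The bunching of two photons at a beam splitter, discovered by Hong, Ou and Mandel (HOM) \cite{hom}, results from the cancelation of two amplitudes. Raymer, van Enk, McKinstrie and McGuinness showed that the cancelation survives when the photons have different colors, provided that the beam splitter converts one color into the other \cite{ray10}. This effect has since been modeled for realistic fibers \cite{mcg11} and observed \cite{kob16,man25}.

A lossless frequency converter is equivalent to a collection of two-mode beam splitters, one for each pair of ``red'' and ``blue'' Schmidt modes \cite{ray10}:
\be
a_j^\d=\tau_jc_j^\d-\rho_jd_j^\d,\qquad b_j^\d=\rho_jc_j^\d+\tau_jd_j^\d . \label{bs}
\ee
Here $a_j$ and $b_j$ are the red and blue input operators, $c_j$ and $d_j$ are the red and blue output operators, and the non-negative coefficients satisfy $\tau_j^2+\rho_j^2=1$. The main result of Ref.~\cite{ray10} is that two single photons can interfere perfectly when one of the HOM singular values $\sigma_j=2\tau_j\rho_j$ equals 1. If none does, the best choice was stated to be the most nearly balanced mode, for which the coincidence probability is $(\tau_j^2-\rho_j^2)^2$.

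A simple example shows that one can do better. Suppose that mode 1 is converted with efficiency 40\% and mode 2 with efficiency 60\%. Either mode alone gives a coincidence probability of 4\%. Now take the input state
\be
|\Psi\>=\tfrac12(a_1^\d+a_2^\d)(b_1^\d+b_2^\d)\vac . \label{ex}
\ee
The part of the output that contains both colors is
\be
\tfrac12\sum_{j,k=1}^2(\tau_j\tau_k-\rho_j\rho_k)\,c_j^\d d_k^\d\vac .
\ee
The terms with $j\ne k$ vanish, because $\tau_1\tau_2=\rho_1\rho_2$, and the coincidence probability is only 2\%. What, then, is the true optimum? And what happens if the pulses contain many photons?

Some aspects of the second question are understood for passive devices. Equal number states that meet at a balanced beam splitter produce only even counts \cite{cam89,lal10}, because the output parity measures the exchange symmetry of the input \cite{dal12,des25}. The effect of imbalance is known for single-mode number states \cite{cam03}, and has been studied for multimode four-photon states \cite{fer19}. Quantum versions of the Darmois--Skitovich theorem show that only Gaussian inputs remain independent after mixing \cite{spr09,cue19,zha26}. Recently, Bri\"et {\em et al.} proved that a pure state is close to a Gaussian state if two copies of it are nearly invariant under beam splitters of all angles, with constants that do not depend on the number of modes \cite{bri26} (see also \cite{iye26,rad26}). That theorem does not address the best interference available at one given splitting ratio.

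In this paper, we find the two-photon optimum for every device of the form (\ref{bs}) [Eq.~(\ref{opt})]. We extend the condition for perfect interference from two photons to all independent states of light [Eqs.~(\ref{class}) and (\ref{gauss})]. Finally, we derive a bound on multiphoton interference that allows arbitrary entanglement within each pulse [Eq.~(\ref{main})], and show that its leading term is attained [Eq.~(\ref{sharp})].

\section{Passive Beam Splitters}

A frequency-independent passive beam splitter obeys Eqs.~(\ref{bs}), with the same $\tau$ and $\rho$ for every member $j$ of a complete set of wave packets. So do the moving mirror and the CW-pumped fiber of Ref.~\cite{ray10}, if each red wave packet is paired with its frequency-shifted image. We call all these devices {\em uniform}, and we label their ports red and blue.

Let $W=(-1)^{\sum_jd_j^\d d_j}$ be the parity of the blue output. We define the visibility $V$ and the probability $P$ of an odd blue count by
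\be
V=\<W\>,\qquad P=(1-V)/2 .
\ee
If one photon enters each port, $P$ is the coincidence probability. The operator $W$ is Hermitian and unitary, and leaves the vacuum unchanged. By Eqs.~(\ref{bs}),
\be
Wa_j^\d W=\e a_j^\d+\sigma b_j^\d,\qquad Wb_j^\d W=\sigma a_j^\d-\e b_j^\d, \label{W}
\ee
where $\e=\tau^2-\rho^2$ is the imbalance, $\sigma=2\tau\rho$, and $\e^2+\sigma^2=1$.

If $n$ photons enter each port in a single pair of modes, Eqs.~(\ref{W}) give the known result \cite{cam03}
\be
V=\sum_k\binom nk^2(-\e^2)^k\sigma^{2(n-k)}={\cal P}_n(1-2\e^2), \label{leg}
\ee
where ${\cal P}_n$ is a Legendre polynomial. Hence $P\approx n(n+1)\e^2/2$ for small $\e$, and the interference is spoiled when $|\e|$ is of order $1/n$.

Multimode pulses are more tolerant. Let the red input be $(l\,n!)^{-1/2}\sum_{j=1}^l(a_j^\d)^n\vac$, and let the blue input have the same form. The operator $W$ conserves the number of photons in each mode pair. A term in which the inputs occupy different pairs therefore overlaps, after $W$ acts, only with itself and with the term in which the pairs are exchanged. Consequently,
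\be
V=(1-1/l)\,[\sigma^{2n}+(-\e^2)^n]+{\cal P}_n(1-2\e^2)/l .
\ee
In the limit $l\to\infty$,
\be
P\to\tfrac12[1-\sigma^{2n}-(-\e^2)^n]\le\tfrac12(n\e^2+\e^{2n}). \label{upper}
\ee
For $n\ge2$ and small $\e$, this improves on Eq.~(\ref{leg}) by a factor of $n+1$. We will show in Sec.~\ref{many} that the leading term cannot be reduced further.

\section{Active Beam Splitters}

For a converter with pulsed pumps, Eqs.~(\ref{W}) hold with the mode-dependent coefficients
\be
\e_j=\tau_j^2-\rho_j^2=\sin\alpha_j,\qquad \sigma_j=2\tau_j\rho_j=\cos\alpha_j,\qquad |\alpha_j|\le\pi/2 .
\ee
Everything in this section applies to uniform devices as a special case.

\subsection{Two photons}

For the normalized input $\sum_jx_ja_j^\d\sum_ky_kb_k^\d\vac$, the visibility is
\be
V=|m|^2-\e_x\e_y,\qquad m=\sum_j\sigma_jx_j^*y_j,\quad \e_x=\sum_j\e_j|x_j|^2,\quad \e_y=\sum_j\e_j|y_j|^2 . \label{V2}
\ee
Because $V$ is linear and continuous in the density operator, its supremum over separable two-photon inputs can be found from such pure states, restricted to finite sets of modes. Replacing the amplitudes by their moduli does not decrease $V$. By the Cauchy--Schwarz inequality, neither does moving all the weight of modes with equal $\e_j$ into one of them. We may therefore assume that the amplitudes are non-negative and the $\e_j$ are distinct. Placing both photons in pair $j$ gives $V=\cos2\alpha_j$, and placing them in different pairs gives $V=-\e_j\e_k$.

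We first show that two mode pairs suffice. If $m=0$ at the maximum, then $V\le\max_{j,k}(-\e_j\e_k)$, and one of the preceding choices does as well. If $m>0$, the Lagrange conditions are
\be
m\sigma_jy_j=(V+\e_y\e_j)x_j,\qquad m\sigma_jx_j=(V+\e_x\e_j)y_j . \label{lag}
\ee
Their determinant must vanish for every occupied pair, so
\be
(\e_x\e_y+m^2)\e_j^2+V(\e_x+\e_y)\e_j+V^2-m^2=0 .
\ee
This equation allows at most two values of $\e_j$, unless all its coefficients vanish. In that exceptional case $V=m=1/2$ and, after exchanging $x$ and $y$ if necessary, $\e_x=-\e_y=1/2$. Equations (\ref{lag}) then imply that $x_j^2-y_j^2=\e_j(x_j^2+y_j^2)$. With respect to the weights $(x_j^2+y_j^2)/2$, the imbalance thus has mean 0 and mean square $1/2$. Averaging the inequality $(\e_{\max}-\e_j)(\e_j-\e_{\min})\ge0$ gives $-\e_{\max}\e_{\min}\ge1/2$, so two pairs again suffice.

Now consider two pairs. If $\e_1\e_2\ge0$, then $m\le\max_j\sigma_j$ and $\e_x\e_y\ge\min_j\e_j^2$, so the better single pair is optimal. Otherwise, write $\alpha_{1,2}=\mu\pm\Delta$. Since $V$ is unchanged when all the $\e_j$ change sign, we may assume that $0\le\mu<\Delta$ and $\mu+\Delta\le\pi/2$. Let $x=(\cos u,\sin u)$ and $y=(\cos v,\sin v)$, with $u$ and $v$ arbitrary. The variables $X=\cos(u-v)$ and $Y=\cos(u+v)$ range independently over $[-1,1]$, and Eq.~(\ref{V2}) becomes
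\be
V=-\e_1\e_2+X^2\cos^2\!\mu\,\cos2\Delta-XY\sin2\mu\,\sin2\Delta-Y^2\sin^2\!\Delta\,\cos2\mu . \label{XY}
\ee
It is enough to consider $X\ge0\ge Y$. The function (\ref{XY}) is strictly concave in $Y$, with its vertex at $Y=-X\tan2\mu\cot\Delta$.

If $2\mu\le\Delta$, the vertex is always in the allowed range. The value there is a linear function of $X^2$, so the maximum occurs at $X=0$, where $V=-\e_1\e_2$, or at $X=1$, where $V=\cos^2\Delta/\cos2\mu$.

If $2\mu>\Delta$, we use the fact that $V+\e_1\e_2$ is homogeneous, so the maximum is at the origin or on one of the edges $X=1$ and $Y=-1$. On the first edge the vertex lies beyond $Y=-1$. On the second edge $\partial V/\partial X$ is linear in $X$. It is non-negative at $X=0$ and equals $2\cos\mu\cos(2\Delta-\mu)$ at $X=1$, which is positive because $0<2\Delta-\mu<\Delta+\mu\le\pi/2$. On both edges the best point is therefore $(1,-1)$, which places both photons in pair 2.

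By collecting these cases, one finds that {\em the best visibility attainable with two unentangled photons is}
\be
V_{\rm opt}=\sup\left\{\cos2\alpha_j,\;\;-\sin\alpha_j\sin\alpha_k,\;\;\frac{\cos^2[(\alpha_j-\alpha_k)/2]}{\cos(\alpha_j+\alpha_k)}\right\}, \label{opt}
\ee
{\em where the supremum is over all modes $j$ and $k$, and the third entry is included only if $\alpha_j$ and $\alpha_k$ have opposite signs and $1/3\le|\alpha_j/\alpha_k|\le3$.}

The first entry is the prescription of Ref.~\cite{ray10}. The second describes routing without interference: one photon tends to keep its color and the other tends to change it. The third is attained by $x=y$ with $\cos2u=-\tan2\mu\cot\Delta$. By strict concavity, it exceeds the visibilities of both constituent modes whenever $1/3<|\alpha_j/\alpha_k|<3$. For $\alpha_k=-\alpha_j$ it gives $P=\e_j^2/2$, as in example (\ref{ex}).

\subsection{Arbitrary light, perfect interference}

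We now allow any independent red and blue states, and ask when $P=0$. Call a mode {\em balanced} if $\sigma_j=1$, {\em unbalanced} if $0<\sigma_j<1$, and {\em unmixed} if $\sigma_j=0$. An unmixed mode is either fully transmitted or fully converted.

A pure input can be written as $f(a^\d)g(b^\d)\vac$, where $f$ and $g$ are entire (Bargmann) functions. By Eqs.~(\ref{W}), $P=0$ if and only if
\be
f(z)g(w)=f(z')g(w'),\qquad z_j'=\e_jz_j+\sigma_jw_j,\quad w_j'=\sigma_jz_j-\e_jw_j . \label{fe}
\ee
We solve this equation by logarithmic differentiation, as in classical proofs of the Darmois--Skitovich theorem. Let $f_{jk}=\partial_j\partial_k\ln f$ and $g_{jk}=\partial_j\partial_k\ln g$, wherever $f$ and $g$ are nonzero. Differentiating with respect to $(z_j,w_k)$, $(z_k,w_j)$ and $(z_j,z_k)$ gives
\ba
\e_j\sigma_kf_{jk}(z')&=&\sigma_j\e_kg_{jk}(w'),\nonumber\\
\sigma_j\e_kf_{jk}(z')&=&\e_j\sigma_kg_{jk}(w'),\nonumber\\
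f_{jk}(z)&=&\e_j\e_kf_{jk}(z')+\sigma_j\sigma_kg_{jk}(w').
\ea
The determinant of the first two equations is $\pm(\e_j^2-\e_k^2)$, so $f_{jk}=g_{jk}=0$ unless $|\e_j|=|\e_k|$. If both modes are unbalanced and $\e_k=\pm\e_j$, then $f_{jk}(z')=\pm g_{jk}(w')$. Since $z'$ and $w'$ are independent variables, both sides are constant. For the lower sign, the third equation reads $f_{jk}=-f_{jk}$, so the constant is zero.

It follows that $f$ and $g$ each factorize over the three classes of modes, and that their unbalanced factors are Gaussians with the same quadratic part. This holds first in a ball free of zeros, and then everywhere by analytic continuation. The operator $W$ factorizes in the same way, so each of the three factors of the input must be an eigenvector of its part of $W$.

On the balanced modes $W$ exchanges the two inputs. Its expectation value is the squared modulus of their overlap, so the eigenvalue is $+1$ and the two states are equal. On the unbalanced modes the state has a nonzero vacuum component, so the eigenvalue is again $+1$. Its one-photon component must then be a combination of the operators $c_j^\d=\tau_ja_j^\d+\rho_jb_j^\d$ acting on the vacuum. The eigenvalue on the unmixed modes must consequently be $+1$ as well.

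For mixed inputs, $P=0$ requires Eq.~(\ref{fe}) to hold for every $f$ and $g$ in the supports of the two density operators. Any one $g$ fixes the balanced and unbalanced factors of every $f$, and {\em vice versa}. Thus, {\em independent inputs give $P=0$ if and only if their density operators have the forms}
\be
\varrho_R=|h\>\<h|\otimes|G_R\>\<G_R|\otimes\varrho_R',\qquad
\varrho_B=|h\>\<h|\otimes|G_B\>\<G_B|\otimes\varrho_B' . \label{class}
\ee
Here $|h\>$ is any pure state of the balanced modes, and $\varrho_R'$ and $\varrho_B'$ are any states of the unmixed modes that together always deliver an even number of photons to the blue output. The unbalanced modes are in normalizable Gaussian states
\ba
|G_R\>&\propto&\exp\Big(\tfrac12\sum_{jk}A_{jk}a_j^\d a_k^\d+\sum_j\tau_j\xi_ja_j^\d\Big)\vac,\nonumber\\
|G_B\>&\propto&\exp\Big(\tfrac12\sum_{jk}A_{jk}b_j^\d b_k^\d+\sum_j\rho_j\xi_jb_j^\d\Big)\vac, \label{gauss}
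\ea
where $A_{jk}=0$ unless $\tau_j=\tau_k$. These conditions are sufficient because $a_j^\d a_k^\d+b_j^\d b_k^\d=c_j^\d c_k^\d+d_j^\d d_k^\d$ when $\tau_j=\tau_k$.

If the photon numbers are bounded, the states (\ref{gauss}) must be vacua. For one photon of each color, one recovers the unit-singular-value condition of Ref.~\cite{ray10}, together with the trivial case in which unmixed modes send both photons to the same output.

\subsection{Many photons, imperfect interference}\label{many}

By the preceding result, pulses of definite photon number cannot interfere perfectly if they occupy unbalanced modes. To quantify the error, we weight each photon according to its mode:
\be
Q=\sum_j\delta_j(a_j^\d a_j+b_j^\d b_j),\qquad \delta_j=\e_j^2\sigma_j^2=\sigma_j^2(1-\sigma_j^2).
\ee
Let $|\Psi\>$ be a product of a red state with $n_R$ photons and a blue state with $n_B$ photons, and let $q$ be an upper bound for $Q$ on its components. The state of each pulse is otherwise arbitrary.

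The operator $J=\sum_j(a_j^\d a_j-b_j^\d b_j)-n_R+n_B$ annihilates $|\Psi\>$. The vector $W|\Psi\>$ has overlap $V$ with $|\Psi\>$, so its component outside the null space of $J$ has squared norm at most $1-V^2\le4P$. Hence the unitary operator $U_+=We^{i\phi J}W$ satisfies $\|(U_+-1)\Psi\|\le4\sqrt P$ for every $\phi$. The same bound holds for $U_-=\Pi U_+^\d\Pi$, where $\Pi$ is the parity of the blue input, because $\Pi|\Psi\>=\pm|\Psi\>$. The product $U=U_+U_-$ therefore satisfies
\be
1-{\rm Re}\<U\>=\tfrac12\|(U-1)\Psi\|^2\le32P . \label{red}
\ee

The constant phases in $U_\pm$ cancel, and $U$ acts on mode pair $j$ by the matrix
\be
\exp(i\phi\,\bm n_+\!\cdot\bm s)\exp(-i\phi\,\bm n_-\!\cdot\bm s),\qquad \bm n_\pm=(\pm2\e_j\sigma_j,\,0,\,\e_j^2-\sigma_j^2),
\ee
where $\bm s$ denotes the Pauli matrices. The scalar part of this product is $1-8\chi\delta_j$, with $\chi=\sin^2\phi$. Its vector part is a combination of $\bm n_+-\bm n_-$ and $\bm n_+\times\bm n_-$, neither of which has a $z$ component. After the phases of the $b_j$ are redefined,
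\be
U=\exp\Big[i\sum_j\theta_j(a_j^\d b_j+b_j^\d a_j)\Big],\qquad w_j:=2(1-\cos\theta_j)=16\chi\delta_j . \label{U}
\ee
So a small value of $P$ would make $|\Psi\>$ nearly invariant under a beam splitter whose strength we can reduce at will.

Independent pulses cannot have this property. Let $N_w=\sum_jw_j(a_j^\d a_j+b_j^\d b_j)$, and suppose that $N_w\le t$ on the components of $|\Psi\>$. It is proved in the Appendix that
\be
|\<U\>|\le1-\tfrac12\<N_w\>+C_0t^{4/3}, \label{lem}
\ee
where $C_0$ is an absolute constant. We combine Eqs.~(\ref{red}) and (\ref{lem}), with $N_w=16\chi Q$ and $t=16\chi q$. The resulting inequality is linear in the state, so it extends to mixtures. Thus, {\em all independent pulses that have definite photon numbers (or are phase averaged), and for which $Q\le q$, satisfy}
\be
P\ge\tfrac14\chi\<Q\>-C(\chi q)^{4/3}\qquad\mbox{for every }0<\chi\le1, \label{main}
\ee
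{\em where the constant $C$ does not depend on the device, the states, the photon numbers or the number of modes.}

For example, suppose that each pulse contains $n$ photons, in modes for which $\delta\le\delta_j\le\Lambda\delta$. Then one can take $q=2n\Lambda\delta$, and $\<Q\>\ge q/\Lambda$. The choice $\chi q=\min\{q,(8\Lambda C)^{-3}\}$ gives
\be
P\ge\min\{q,(8\Lambda C)^{-3}\}/(8\Lambda)\ge C_\Lambda\min\{1,n\delta\}, \label{order}
\ee
where $C_\Lambda>0$ depends only on $\Lambda$.

For a uniform device with $\e^2\le1/2$, let $P_n$ be the infimum of $P$ over all independent $n$-photon pulses. Equations (\ref{upper}) and (\ref{order}) show that $P_n$ lies between two constant multiples of $\min\{1,n\e^2\}$. Moreover, $\<Q\>=q=2n\e^2(1-\e^2)$, so Eq.~(\ref{main}) with $\chi=1$ has the same leading term as Eq.~(\ref{upper}):
\be
P_n=\tfrac12n\e^2\,\big[1+O\big((n\e^2)^{1/3}\big)\big],\qquad\mbox{uniformly for }n\ge2 . \label{sharp}
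\ee

A pulsed converter with two modes of opposite imbalance, $\e_1=-\e_2=\e$, reaches the same limit with ordinary number states. If $n$ photons of each color occupy the wave packets of example (\ref{ex}), then $W$ has zero amplitude to leave a photon in its wave packet and amplitude $\sigma$ to move it to the other one. Hence $P=(1-\sigma^{2n})/2\le n\e^2/2$. By Eq.~(\ref{main}), this is asymptotically optimal among all independent $n$-photon states of these modes.

The independence of the pulses is essential. In the same two-mode device, $a_1^\d b_2^\d+a_2^\d b_1^\d$ commutes with $W$, so the entangled state $(a_1^\d b_2^\d+a_2^\d b_1^\d)^n\vac$ has $P=0$ for every $n$ and $\e$.

\section{Conclusions}

In this paper, we found the limits that a lossless frequency converter places on HOM interference between independent pulses. For two photons the optimum is given by Eq.~(\ref{opt}). It never requires more than two Schmidt modes, and an over-converted mode can partly compensate an under-converted one. For arbitrary light, perfect interference requires identical pure states in the balanced modes and matched Gaussian states in the unbalanced modes. For $n$ photons of each color at a nearly balanced uniform device, odd counts can be made rare if and only if $n\e^2$ is small. Each of these limits can be surpassed by entangled inputs, so a sufficiently deep two-color HOM dip certifies entanglement between the colors.

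We did not optimize the constant or the exponent in the correction term of Eq.~(\ref{main}). When the occupied modes have unequal values of $|\e_j|$, that bound remains valid, but we have not determined the exact $n$-photon optimum.

\appendix

\section{Overlap of a Product State with its Image}

In this appendix, Eq.~(\ref{lem}) is proved. The generator of a beam splitter has a shot-noise variance in a product of number states, as in the entanglement criterion of Hillery and Zubairy \cite{hil06}. This fact alone is not enough, because the variance could come from rare, large values. We therefore measure a small fraction of each pulse. The conditional state is still a product, and we show that its fourth moment is under control. Conditioning on measurements is a familiar device in quantum de Finetti theorems \cite{bra13}, and the last step below adapts the covariance estimate of stochastic localization \cite{eld20,ela22}.

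By truncation and continuity, we may assume that there are finitely many modes. We may discard the pairs with $w_j>t$, which are empty. If $t>1/8$, Eq.~(\ref{lem}) holds trivially with $C_0=1$. So let $t\le1/8$, and define
\be
\kappa=t^{1/3},\qquad\eta=1-\kappa,\qquad\lambda=\eta/\kappa .
\ee
All constants implied by $O(\cdot)$ are absolute. The red and blue inputs have the Bargmann polynomials $f$ and $g$, and $\|S\|$ denotes the Hilbert--Schmidt norm of a matrix $S$.

\subsection{Measuring part of each pulse}

Let $\psi$ be the column of all the $a_j$ and $b_j$. The operator that acts on every photon by a matrix ${\sf u}$ is $:\!\exp[\psi^\d({\sf u}-1)\psi]\!:$, where the colons denote normal ordering. Tapping off a fraction $\kappa$ of each pulse multiplies each field operator in a normally ordered moment by $\sqrt\eta$. If ${\sf u}$ is the matrix of $U$, then $\<U\>$ equals the expectation value, in the attenuated state, of the operator with matrix $1+({\sf u}-1)/\eta$. On pair $j$ this matrix has the eigenvectors of ${\sf u}$ and the eigenvalues $r_je^{\pm i\vt_j}$, where $\cos\vt_j>0$ and
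\be
r_j^2=1+\kappa w_j/\eta^2,\qquad \sin^2\vt_j=w_j(1-w_j/4)/(\eta^2+\kappa w_j).
\ee
Since $w_j\le t\le\kappa$, we have $\vt_j^2=w_j[1+O(\kappa)]$. Since $N_w\le t$, the product of the factors $r_j$ over all the photons is $1+O(\kappa t)$. Therefore,
\be
|\<U\>|\le|\<e^{iL}\>_{\rm att}|+O(\kappa t),\qquad L=K+K^\d,\quad K=\sum_j\vt_jb_j^\d a_j . \label{att}
\ee

Now heterodyne the tapped light. Scale the red outcome $Y$ so that, for a coherent input, it equals the retained amplitude plus a circular Gaussian noise $\nu$ of variance $\lambda$ per mode. Scale the blue outcome $Y'$ in the same way. Let $\<\cdot\>_Y$ denote the expectation value conditioned on both outcomes, and let $\E$ denote the average over outcomes. An operator is determined by its coherent-state expectation values, so the following {\em heterodyne rule} holds for every input: in $\E\<\cdot\>_Y$ of a normally ordered polynomial, one may replace $Y$ by $a+\nu$, where $\nu$ is independent of the field. The same rule applies to $Y'$ and $b$.

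Explicitly, the normalized conditional red state is
\be
f_Y(z)\propto f(\sqrt\eta\,z+u),\qquad u=\kappa Y^*/\sqrt\eta . \label{cond}
\ee
The density of $u$ is the squared norm of $f(\sqrt\eta\,z+u)$ times a circular Gaussian density of variance $\kappa$ per mode. Because $f$ is homogeneous, changing the phase of $Y$ preserves its density and shifts the phase of the conditional state. Hence, averages vanish unless they are invariant under a shift of the red phase.

Let $\xi$ and $\xi'$ be independent samples of $L$ in the conditional state. Then $|\<e^{iL}\>_Y|^2$ is the mean of $\cos(\xi-\xi')$. For any real $\ell$, the mean of $(\xi-\xi')^4$ is at most $16\<(L-\ell)^4\>_Y$. The inequalities $\cos x\le1-x^2/2+x^4/24$ and $|x|\le(1+|x|^2)/2$ now give
\be
|\<e^{iL}\>_{\rm att}|\le1-\tfrac12\E\,{\rm Var}_YL+\tfrac13\E\<(L-\ell)^4\>_Y, \label{tay}
\ee
where $\ell$ may depend on the outcomes.

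Let $L_2=\sum_j\vt_j^2(a_j^\d a_j+b_j^\d b_j)$. Normal ordering gives
\be
{\rm Var}_YL=\<L_2\>_Y+2\big(\<:\!K^\d K\!:\>_Y-|\<K\>_Y|^2\big)+2{\rm Re}\big(\<K^2\>_Y-\<K\>_Y^2\big).
\ee
The last term averages to zero by phase symmetry. The conditional state is a product, so $\<:\!K^\d K\!:\>_Y=\sum_{jk}\vt_j\vt_k\<a_j^\d a_k\>_Y\<b_k^\d b_j\>_Y$. Each of these two positive matrices dominates the rank-one matrix formed from the mean amplitudes, so the middle term is non-negative. Thus,
\be
\E\,{\rm Var}_YL\ge\<L_2\>_{\rm att}=\<N_w\>+O(\kappa t). \label{var}
\ee
It remains to find an $\ell$ for which
\be
\E\<(L-\ell)^4\>_Y=O(t^2/\kappa^2). \label{goal}
\ee
Equations (\ref{att}), (\ref{tay}), (\ref{var}) and (\ref{goal}) then imply Eq.~(\ref{lem}), because $\kappa t=t^2/\kappa^2=t^{4/3}$.

\subsection{Expanding the fourth moment}

Fix $T=O(t)$ such that $\vt_j^2\le(T/t)w_j$ for all $j$, and let $\vt={\rm diag}(\vt_j)$. Let ${\cal S}$ be the span of the red number states for which $\sum_j\vt_j^2a_j^\d a_j\le T$. This space is invariant under the $a_j$ and contains every $f_Y$. Define $m_j=\<a_j\>_Y$ and $\ta_j=a_j-m_j$. Then, for $\varphi\in{\cal S}$,
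\be
\sum_j\vt_j^2\|a_j\varphi\|^2\le T\|\varphi\|^2,\qquad|\vt m|^2\le T,\qquad\sum_j\vt_j^2\|\ta_j\varphi\|^2\le4T\|\varphi\|^2 . \label{e1}
\ee
The same bounds hold for the blue field.

For a fixed unit vector $v$, let $\ta(v)=\sum_jv_j\ta_j$ and $B=\sum_jv_j(a_j-Y_j)$, so that $\ta(v)=B-\<B\>_Y$. Then $\|\ta(v)f_Y\|\le\|Bf_Y\|$ and
\[
\|\ta(v)^2f_Y\|\le\|B^2f_Y\|+3\|Bf_Y\|^2\le4\|B^\d Bf_Y\| .
\]
The heterodyne rule gives $\E\|Bf_Y\|^2=\lambda$ and $\E\|B^\d Bf_Y\|^2=2\lambda^2+\lambda\le2\kappa^{-2}$. Hence, for any fixed vector $v$,
\be
\E\|\ta(v)f_Y\|^2\le\lambda|v|^2,\qquad\E\|\ta(v)^2f_Y\|^2\le32\kappa^{-2}|v|^4 . \label{e2}
\ee

We choose $\ell=2{\rm Re}\sum_j\vt_jY_j'^*m_j$. Write $L=\psi^\d{\sf h}\psi$ and $L_k=\psi^\d{\sf h}^k\psi$, so that $L_3=K_3+K_3^\d$ with $K_3=\sum_j\vt_j^3b_j^\d a_j$. By expanding the normally ordered form of $e^{ix(L-\ell)}$ in powers of $x$, one finds that
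\be
(L-\ell)^4=\;:\!(L-\ell)^4+6(L-\ell)^2L_2+4(L-\ell)L_3+3L_2^2+L_4\!:\,.
\ee
The heterodyne rule for $Y'$ replaces $L-\ell$ by $D-\sum_j\vt_j\nu_j^*m_j$ plus its conjugate, where $D=\sum_j\vt_jb_j^\d\ta_j$. We average over $\nu$ and use the phase symmetry. With the abbreviation $[\,\cdot\,]=\E\<:\cdot:\>_Y$, the result is
\ba
\E\<(L-\ell)^4\>_Y&=&6[\,|D|^4]+24\lambda[\,|\vt m|^2|D|^2]+12\lambda^2\,\E|\vt m|^4+12[\,|D|^2L_2]\nonumber\\
&&+\,12\lambda[\,|\vt m|^2L_2]+8{\rm Re}[D^\d K_3]+[3L_2^2+L_4]. \label{four}
\ea

The matrix $\E\<\ta_j^\d\ta_k\>_Y=\E\<\ta_j^\d a_k\>_Y$ has operator norm at most $\lambda$, by Eqs.~(\ref{e2}). The positive matrix $\vt_j\vt_k\<b_k^\d b_j\>_{\rm att}$ has trace at most $T$. It follows that $[\,|D|^2]\le\lambda T$ and, because $\vt_j^2\le T$, that $|[D^\d K_3]|\le\lambda T^2$. By Eqs.~(\ref{e1}), inserting the red or the blue part of $L_2$ multiplies the norm bound or the trace bound by $T$, so $[\,|D|^2L_2]\le2\lambda T^2$. Finally, $[L_2]\le T$ and $[3L_2^2+L_4]\le3\<L_2^2\>_{\rm att}\le3T^2$. Every term of Eq.~(\ref{four}) except the first is therefore $O(T^2/\kappa^2)$.

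\subsection{The two-photon exchange term}

For a complex matrix $S$, let $S(z)=\sum_{jk}S_{jk}z_jz_k$, and define the positive quadratic forms
\be
R[S]=\E\|S(\vt\ta)f_Y\|^2,\qquad G[S]=\|S(b)g\|^2 .
\ee
They depend only on the symmetric part of $S$. If they are regarded as operators on the space of matrices, then $[\,|D|^4]=\eta^2\,{\rm tr}(RG)$. Let $e_j$ be the coordinate vectors. Equations (\ref{e1}) and (\ref{e2}) give
\be
R[v\otimes v]\le32\kappa^{-2}|\vt v|^4,\qquad\sum_jR[e_j\otimes v]\le4T\lambda|\vt v|^2,\qquad{\rm tr}\,R\le16T^2 . \label{R1}
\ee

We need one more bound on $R$. Write $S(\vt\ta)f_Y=\sum_kA_k\varphi_k$, where $A_k=\sum_j\vt_jS_{jk}\ta_j$ and $\varphi_k=\vt_k\ta_kf_Y$. By commuting $A_k^\d$ through $A_l$, one obtains
\ba
\Big\|\sum_kA_k\varphi_k\Big\|^2&=&\sum_{kl}\<A_l^\d\varphi_k|A_k^\d\varphi_l\>-\sum_j\Big\|\sum_k\vt_jS_{jk}\varphi_k\Big\|^2\nonumber\\
&\le&\sum_{kl}\|A_l^\d\varphi_k\|^2=\sum_{kl}\vt_k^2\|\ta_kA_lf_Y\|^2+\|\vt S\|^2\sum_k\|\varphi_k\|^2 .
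\ea
Equations (\ref{e1}) and (\ref{e2}) then imply that
\be
R[S]\le4T(\lambda+1)\|\vt S\|^2=4T\kappa^{-1}\|\vt S\|^2 . \label{R2}
\ee

Next we bound $G$ by pieces to which Eqs.~(\ref{R1}) and (\ref{R2}) apply. For this purpose only, imagine heterodyning a fraction $s\in[1/4,1/2]$ of the original blue pulse. Denote the outcome by $Y''$ and the average over it by $\E_s$. The noise variance is $\lambda_s=(1-s)/s\le3$. For the retained light, let $p_j$ be the conditional mean of $b_j$, and let $M_{jk}$ be the conditional mean of $b_jb_k-p_jp_k$. In particular, $|\vt p|^2\le T$.

Let $S$ be symmetric. The conditional mean of $S(b)$ is $S(p)+{\rm tr}(SM)$. The conditional variance of $S(b)$ is at most its mean-square deviation from the number $S(Y'')$. By the heterodyne rule, the average of this deviation is $4\lambda_s(1-s)\sum_j\|(Sb)_jg\|^2+2\lambda_s^2\|S\|^2$. The squared modulus of the mean and the variance add up, on average, to $(1-s)^2G[S]$. Therefore,
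\be
G[S]\le8\,\E_s|S(p)|^2+8\,\E_s|{\rm tr}(SM)|^2+48\sum_j\|(Sb)_jg\|^2+72\|S\|^2 . \label{G}
\ee
Write $\<g|b_k^\d b_l|g\>=\sum_iv_{ik}v_{il}^*$, where the vectors $v_i$ satisfy $\sum_i|\vt v_i|^2\le T$. We apply Eq.~(\ref{G}) to the eigenvectors of $R$ with nonzero eigenvalues, which are symmetric matrices, and sum with the eigenvalues as weights. This gives
\ba
{\rm tr}(RG)&\le&8\,\E_sR[p^*\!\otimes p^*]+8\,\E_sR[M^*]+48\sum_{ij}R[e_j\otimes v_i]+72\,{\rm tr}\,R\nonumber\\
&\le&O(T^2/\kappa^2)+32T\kappa^{-1}\,\E_s\|\vt M\|^2 . \label{RG}
\ea

It remains to choose $s$. Let $u_s$ be a complex Brownian motion with variance $s$ per mode, and let $\Phi_s(u)$ be the mean of $|g(u_1)|^2$ given that $u_s=u$. This is the squared norm of the state $g(\sqrt{1-s}\,z+u)$, and it is positive for $s<1$. Weight the Brownian paths by $|g(u_1)|^2$. By the blue version of Eq.~(\ref{cond}), the weighted distribution of $u_s$ is that of the rescaled heterodyne outcome for the fraction $s$. Since $b_j$ acts on Bargmann functions as $\partial/\partial z_j$,
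\be
p_j=\sqrt{1-s}\;\zeta_j,\qquad M_{jk}=(1-s)\,\partial\zeta_j/\partial u_k,\qquad\zeta_j:=\partial\ln\Phi_s/\partial u_j .
\ee
Both $\Phi_s(u_s)$ and $(\partial\Phi_s/\partial u_j)(u_s)$ are martingales for the unweighted paths, so their ratio $\zeta_j$ is a martingale for the weighted paths. For $s\le1/2$ it obeys $|\vt\zeta|^2\le2T$. By It\^o's formula, the quadratic variation of $\vt\zeta$ grows at the rate
\[
\sum_{jk}\vt_j^2\big(|\partial\zeta_j/\partial u_k|^2+|\partial\zeta_j/\partial u_k^*|^2\big)\ge\|\vt M\|^2 .
\]
The mean quadratic variation of a bounded martingale equals the increase of its mean square, so
\be
\int_{1/4}^{1/2}ds\,\E_s\|\vt M\|^2\le2T .
\ee
Hence there is an $s\in[1/4,1/2]$ for which $\E_s\|\vt M\|^2\le8T$. With this choice, Eq.~(\ref{RG}) gives $[\,|D|^4]=O(T^2/\kappa^2)$. This establishes Eq.~(\ref{goal}) and completes the proof of Eq.~(\ref{lem}).

\end{document}
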